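\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\proof[1]{\noindent\textit{Proof#1}}
\newcommand\proofskip{\vspace{\theorempostskipamount}}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\qed{\ifhmode\unskip\nobreak\fi\quad
   \ifmmode\square\else\hbox{$\square$}\fi}

\begin{document}

\begin{center}
\large\bfseries
A SHORT PROOF OF THE VARIATIONAL PRINCIPLE\\
FOR THE SPECTRAL RADIUS\\
OF WEIGHTED SHIFT OPERATORS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand\abstractname{}
\begin{abstract}
Bakhtin's variational principle expresses the spectral radius of a weighted shift operator on
$L^1(X,m)$ through $t$-entropy. We prove it in full generality by constructing a maximizing measure
as a limit of averaged densities. These same densities serve as test functions in the definition of
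$t$-entropy, and the required estimate reduces to Jensen's inequality and a telescoping sum.
\end{abstract}

\bigskip

\quad\parbox{12.5cm}{\textbf{Keywords:} {\itshape spectral radius, weighted shift operator,
$t$-entropy, equilibrium measure, log-sum inequality}

\medbreak \textbf{MSC:} 37A35, 47B37}

\bigbreak\bigskip

This note gives a direct proof of the \emph{Variational principle} of V.\,I.~Bakhtin \cite{B}.
According to it, the logarithm $\lambda(\varphi)$ of the spectral radius of a shift operator with
weight $e^\varphi$ is the maximum of $\mu(\varphi)+\tau(\mu)$ over invariant measures $\mu$, where
$\tau$ is the \emph{$t$-entropy}. It is easy to bound this sum from above. The difficulty is to
find a measure for which it reaches $\lambda(\varphi)$.

The original proof, like its counterpart for transfer operators \cite{ABL}, rests on a large
deviation bound called the Entropy Statistic Theorem. The simplest earlier proof known to us is due
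to Bakhtin and Lebedev \cite{BL1} (see also \cite{BL2}). They first establish the dual formula
$\tau(\mu)=\inf_\varphi(\lambda(\varphi)-\mu(\varphi))$. This takes a H\"older estimate comparing
the spectral radii of $e^\varphi A$ and $e^{n\varphi}A^n$, where $A$ is the shift, a first-order
optimality condition for the supremum in the definition of $\tau$, and a regularized family of
potentials built from a maximizing sequence. They then quote five properties of $\lambda$,
including convexity, take a subgradient of $\lambda$, and show that it is an invariant measure.

None of these steps occurs below. A lower bound for a supremum needs only good test functions, and
we write them down: they are the densities of the measures whose limit is the maximizing measure.
Thus we solve no extremal problem and use no convex duality. We do not reprove the dual formula or
the Entropy Statistic Theorem, which \cite{BL1} also obtains.

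Several ingredients are borrowed. The easy inequality is proved as in \cite{B}. Averaging a
finite-time Gibbs measure along the dynamics is the idea of Misiurewicz's proof of the variational
principle for topological pressure \cite{M}. The splitting of a marginal density into a forward and
a backward factor is familiar from Markov chains. Bakhtin and Lebedev showed, for transfer
operators, that an invariant measure can be used as its own test measure in the definition of
$t$-entropy \cite{BL3}, and related $t$-entropy to the Kullback--Leibler divergence \cite{BL4}.
Those results are close in spirit to our argument but are not used in it. The contribution of this
note is the estimate in Theorem~\ref{av} and the resulting proof.

Section~\ref{s1} recalls the definitions and states the Variational principle. Section~\ref{s2}
proves its easy half and derives the other half from Theorem~\ref{av}, which is proved in
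Section~\ref{s3}.

\section{Variational Principle}\label{s1}

Throughout, $(X,\mathfrak A,m)$ is a $\sigma$-finite measure space with $m\ne0$, and
$\alpha\colon X\to X$ is a measurable map such that $m(\alpha^{-1}(G))\le Cm(G)$ for some constant
$C$ and all $G\in\mathfrak A$. Equivalently, the shift $Af=f\circ\alpha$ is bounded on $L^1(X,m)$.
Functions are real-valued, and $\norm{\,\cdot\,}$ is the norm of $L^1(X,m)$ or of an operator on
it. For $\varphi\in L^\infty(X,m)$ put
\begin{equation*}
A_\varphi f=e^\varphi\,f\circ\alpha,\qquad
\lambda(\varphi)=\lim_{n\to\infty}\frac1n\ln\norm{A_\varphi^n}\in[-\infty,\infty).
\end{equation*}
Then $A_\varphi^nf=e^{S_n\varphi}f\circ\alpha^n$, where
$S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ\alpha^i$. Since there is a strictly positive integrable
function, $A_\varphi^n\ne0$ for every $n$.

Let $M(X,m)$ consist of the positive linear functionals $\mu$ on $L^\infty(X,m)$ with $\mu(1)=1$,
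which we call \emph{measures}. It is *-weakly compact by Alaoglu's theorem. Let $M_\alpha(X,m)$
consist of the \emph{invariant} measures, those with $\mu(v\circ\alpha)=\mu(v)$ for all
$v\in L^\infty(X,m)$. A \emph{partition of unity} is a finite set $D$ of nonnegative functions from
$L^\infty(X,m)$ with sum $1$. For $s,t\ge0$ write
\begin{equation*}
\ell(s,t)=s\ln\frac ts\quad\text{if }s>0,\qquad \ell(0,t)=0,
\end{equation*}
where $\ln0=-\infty$. In this notation the \emph{$t$-entropy} of \cite{B} is
\begin{equation}\label{tau}
\tau(\mu)=\inf_{n,D}\frac{\tau_n(\mu,D)}n,\qquad
\tau_n(\mu,D)=\sup_{\norm f=1}\sum_{g\in D}
\ell\Bigl(\mu(g),\int_X g\abs{f\circ\alpha^n}dm\Bigr),
\end{equation}
with the infimum over all $n\in\mathbb N$ and all partitions of unity $D$. (The additional
convention in \cite{B} for $\int_Xg\,dm=0<\mu(g)$ never applies to $\mu\in M(X,m)$, because such a
$g$ is the zero element of $L^\infty(X,m)$.)

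\begin{theorem}[Variational principle]\label{vp}
For every\/ $\varphi\in L^\infty(X,m)$,
\begin{equation}\label{main}
\lambda(\varphi)=\max_{\mu\in M_\alpha(X,m)}\bigl(\mu(\varphi)+\tau(\mu)\bigr).
\end{equation}
\end{theorem}

The value $\lambda(\varphi)=-\infty$ is allowed and will need no separate treatment.

\section{Proof of the Variational Principle}\label{s2}

Our tool is the classical \emph{log-sum inequality}: for nonnegative integrable functions $p,q$ on
any measure space,
\begin{equation}\label{ls}
\int\ell(p,q)\le\ell\Bigl(\int p,\int q\Bigr).
\end{equation}
It is trivial if $\int p=0$. Otherwise it follows from Jensen's inequality for $\ln(q/p)$ and the
probability density $p/\!\int p$.

We also note that $\ell$, as a function with values in $[-\infty,\infty)$, is nondecreasing and
continuous in $t$, and is upper semicontinuous in $(s,t)$. Indeed, it is continuous where $s>0$,
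and for $t\le c$ we have $\ell(s,t)\le s\ln(c/s)\to0$ as $s\to0$.

We begin with the easy half. Take $\mu\in M_\alpha(X,m)$ and $n\in\mathbb N$. Let $D$ consist of
the finitely many nonzero indicators $g_j$ of the sets $\{j\le S_n\varphi<j+1\}$, $j\in\mathbb Z$.
Given $f$ with $\norm f=1$, put $b_j=\int_Xg_j\abs{f\circ\alpha^n}dm$. By \eqref{ls} for finite
sums,
\begin{equation*}
\sum_j j\mu(g_j)+\sum_j\ell(\mu(g_j),b_j)=\sum_j\ell(\mu(g_j),e^jb_j)
\le\ln\sum_je^jb_j\le\ln\norm{A_\varphi^n}.
\end{equation*}
The first sum is at least $\mu(S_n\varphi)-1=n\mu(\varphi)-1$. Hence
$n\mu(\varphi)+\tau_n(\mu,D)\le1+\ln\norm{A_\varphi^n}$. Dividing by $n$ and letting $n\to\infty$,
we get
\begin{equation}\label{easy}
\mu(\varphi)+\tau(\mu)\le\lambda(\varphi),\qquad\mu\in M_\alpha(X,m).
\end{equation}

It remains to construct one invariant measure satisfying the reverse inequality. Adding a constant
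to $\varphi$ changes both sides of \eqref{main} by that constant, so from now on we assume
\begin{equation*}
\norm{A_\varphi}\le1.
\end{equation*}
For each $N\in\mathbb N$ choose $f_N\ge0$ with $\norm{f_N}=1$ and
$Z_N:=\norm{A_\varphi^Nf_N}\ge\frac12\norm{A_\varphi^N}$. Then $Z_N>0$ and
$N^{-1}\ln Z_N\to\lambda(\varphi)$. Let $p_0=A_\varphi^Nf_N/Z_N$. For $1\le i\le N$ let $p_i$ be
the density of the image of the probability measure $p_0\,dm$ under $\alpha^i$; this image is
absolutely continuous because preimages of null sets are null. The dependence of $p_i$ on $N$ is
suppressed. For $1\le n\le N$ and $v\in L^\infty(X,m)$ define
\begin{equation*}
F_N=\frac1N\sum_{i=1}^Np_i,\qquad \mu_N(v)=\int_XvF_N\,dm,\qquad
\nu_{N,n}(v)=\frac1N\sum_{i=0}^{N-n}\int_Xvp_i\,dm.
\end{equation*}
Thus $\norm{F_N}=1$ and $\mu_N\in M(X,m)$. Since
$\mu_N(v)=N^{-1}\sum_{i=1}^N\int_X(v\circ\alpha^i)\,p_0\,dm$, cancelling common terms gives
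\begin{equation}\label{close}
\abs{\mu_N(v\circ\alpha)-\mu_N(v)}\le\frac2N\norm v_\infty,\qquad
\abs{\nu_{N,n}(v)-\mu_N(v)}\le\frac{n+1}N\norm v_\infty.
\end{equation}

The next estimate says that $F_N$ is a good test function in \eqref{tau}, whatever $n$ and $D$ are.

\begin{theorem}[Averaging Theorem]\label{av}
For\/ $1\le n\le N$ and every partition of unity\/ $D$,
\begin{equation}\label{key}
\sum_{g\in D}\ell\Bigl(\nu_{N,n}(g),\int_Xg\,(F_N\circ\alpha^n)\,dm\Bigr)
\ge\frac nN\ln Z_N-\nu_{N,n}(S_n\varphi).
\end{equation}
\end{theorem}

We postpone its proof to Section~\ref{s3} and pass to the limit. Let $\mu\in M(X,m)$ be any *-weak
cluster point of the sequence $\mu_N$. It is invariant by \eqref{close}. Fix $n$ and $D$, and put
\begin{equation*}
b_N(g)=\int_Xg\,(F_N\circ\alpha^n)\,dm\in\bigl[0,\norm{A^n}\bigr].
\end{equation*}
As $D$ is finite, there is a subsequence of $N$ along which $\mu_N(v)\to\mu(v)$ for all
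$v\in D\cup\{S_n\varphi\}$ and each $b_N(g)$ has a limit $b(g)$. By \eqref{close}, also
$\nu_{N,n}(v)\to\mu(v)$ for these $v$. Along this subsequence,
\begin{equation*}
n\lambda(\varphi)-n\mu(\varphi)\le\sum_{g\in D}\ell\bigl(\mu(g),b(g)\bigr)
=\lim\sum_{g\in D}\ell\bigl(\mu(g),b_N(g)\bigr)\le\tau_n(\mu,D).
\end{equation*}
The first step uses \eqref{key} and the upper semicontinuity of $\ell$, the second uses the
continuity of $\ell$ in $t$, and the third is \eqref{tau} with $f=F_N$. Since $n$ and $D$ were
arbitrary, $\tau(\mu)\ge\lambda(\varphi)-\mu(\varphi)$. Together with \eqref{easy} this proves
Theorem~\ref{vp}, and shows that every cluster point of $\mu_N$ attains the maximum. \qed

\section{Proof of the Averaging Theorem}\label{s3}

Fix $N$ and write $Z=Z_N$. Using the adjoint operator $A_\varphi^*$ on
$L^\infty(X,m)=L^1(X,m)^*$, set
\begin{equation*}
u_i=(A_\varphi^*)^i1,\qquad h_i=A_\varphi^{N-i}f_N,\qquad 0\le i\le N.
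\end{equation*}
Since $A_\varphi$ is a positive contraction, $0\le u_i\le1$, $h_i\ge0$ and $\norm{h_i}\le1$.

\begin{lemma}\label{dens}
For\/ $0\le i\le N$ we have\/ $p_i=u_ih_i/Z$. The function\/ $\ln u_i$ is integrable with respect
to\/ $p_i\,dm$, and its integral\/ $a_i$ satisfies\/ $\ln Z\le a_i\le0$.
\end{lemma}

\proof. For every $v\in L^\infty(X,m)$,
\begin{equation*}
Z\int_Xvp_i\,dm=\int_X(v\circ\alpha^i)\,A_\varphi^ih_i\,dm
=\int_XA_\varphi^i(vh_i)\,dm=\int_Xv\,u_ih_i\,dm.
\end{equation*}
This is the formula for $p_i$. Integrability follows because $u\ln u$ is bounded on $[0,1]$ and
$h_i$ is integrable. Also $a_i\le0$, because $u_i\le1$. Finally, $h_i/p_i=Z/u_i$ where $p_i>0$, so
\eqref{ls} gives
\begin{equation*}
\ln Z-a_i=\int_X\ell(p_i,h_i)\,dm\le\ln\norm{h_i}\le0. \qed
\end{equation*}

\proofskip

Now let $0\le i\le N-n$. Since $h_i=e^{S_n\varphi}h_{i+n}\circ\alpha^n$, Lemma~\ref{dens} shows
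that, almost everywhere on $\{p_i>0\}$,
\begin{equation*}
\frac{p_{i+n}\circ\alpha^n}{p_i}=e^{-S_n\varphi}\,\frac{u_{i+n}\circ\alpha^n}{u_i}.
\end{equation*}
The map $\alpha^n$ sends $p_i\,dm$ to $p_{i+n}\,dm$. Hence $\ln u_{i+n}\circ\alpha^n$ is integrable
with respect to $p_i\,dm$, with integral $a_{i+n}$. So $\ell(p_i,p_{i+n}\circ\alpha^n)$ is
$m$-integrable, and
\begin{equation}\label{step}
\int_X\ell(p_i,p_{i+n}\circ\alpha^n)\,dm=a_{i+n}-a_i-\int_X(S_n\varphi)\,p_i\,dm.
\end{equation}
The differences telescope, and the bounds of Lemma~\ref{dens} yield
\begin{equation}\label{tel}
\sum_{i=0}^{N-n}(a_{i+n}-a_i)=\sum_{i=N-n+1}^{N}a_i-\sum_{i=0}^{n-1}a_i\ge n\ln Z.
\end{equation}

For $g\in D$, apply \eqref{ls} on $X\times\{0,\dots,N-n\}$, where each copy of $X$ carries the
measure $m/N$, to the functions $gp_i$ and $g\,(p_{i+n}\circ\alpha^n)$. The integral of the first
is $\nu_{N,n}(g)$, and that of the second is at most $\int_Xg\,(F_N\circ\alpha^n)\,dm$. As $\ell$
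is homogeneous of degree one and nondecreasing in $t$, we obtain
\begin{equation*}
\ell\Bigl(\nu_{N,n}(g),\int_Xg\,(F_N\circ\alpha^n)\,dm\Bigr)
\ge\frac1N\sum_{i=0}^{N-n}\int_Xg\,\ell(p_i,p_{i+n}\circ\alpha^n)\,dm.
\end{equation*}
Sum over $g\in D$. Since $\sum_{g\in D}g=1$, \eqref{step} and \eqref{tel} show that the resulting
right-hand side is at least $\frac nN\ln Z-\nu_{N,n}(S_n\varphi)$. This is \eqref{key}. \qed

\end{document}
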